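\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{Short-time nonlinear diffusion and principal curvatures:\\
a proof without barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^N$ be a domain, possibly with unbounded boundary, and let $u$ solve the uniformly parabolic equation $\pa_tu=\Delta\phi(u)$. Either $u$ starts from $0$ in $\Omega$ and is held at $1$ on $\pa\Omega$, or it starts from the characteristic function of $\R^N\setminus\Omega$ and diffuses in the whole space. Magnanini and Sakaguchi expressed the short-time behavior of the integral of $u$ over a ball touching $\pa\Omega$ at a single point through the principal curvatures at that point.

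We give a short, self-contained proof of their theorem. One $L^1$ estimate with a Gaussian weight takes the place of the barriers, the Varadhan-type formula and the comparison principle, and it covers both problems at once.
\end{abstract}

{\footnotesize
\noindent{\bf Key words.} nonlinear diffusion, principal curvatures, short-time asymptotics, similarity solution, Kato's inequality.

\smallskip
\noindent{\bf AMS subject classifications.} Primary 35K55; Secondary 35B40, 35K60.\par}

\section{Introduction}

Let $N\ge2$ and let $\Omega$ be a domain in $\R^N$, whose boundary may be unbounded. Fix constants $0<\delta_1\le\delta_2$ and a function $\phi$ with
\begin{equation}\label{phi}
\phi\in C^2(\R),\qquad \phi(0)=0,\qquad \delta_1\le\phi'\le\delta_2\ \text{ on }\R.
\end{equation}
The diffusion of a substance into $\Omega$ is modelled by the initial-boundary value problem
\begin{equation}\label{ibvp}
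\pa_tu=\Delta\phi(u)\ \text{ in }\Omega\times(0,\infty),\quad
u=1\ \text{ on }\pa\Omega\times(0,\infty),\quad
u(\cdot,0)=0,
\end{equation}
or by the Cauchy problem
\begin{equation}\label{cauchy}
\pa_tu=\Delta\phi(u)\ \text{ in }\R^N\times(0,\infty),\qquad
u(\cdot,0)=\chi_{\R^N\setminus\Omega},
\end{equation}
where $\chi$ stands for a characteristic function. To handle the two together, we put $D=\Omega$ for \eqref{ibvp} and $D=\R^N$ for \eqref{cauchy}. As in \cite{MS12}, a \emph{solution} is a bounded function
\[
u\in C^{2,1}(D\times(0,\infty))\cap C^0(\overline D\times(0,\infty))
\]
that satisfies the equation and the boundary condition pointwise and takes its initial value in $L^1_{loc}(D)$. Since $u$ is bounded, the initial value is then taken in $L^1(G\cap D)$ for every bounded open set $G\subset\R^N$. Solutions exist for $C^2$ domains by the classical theory \cite{LSU}.

For small $t$, the substance in $\Omega$ is concentrated in a layer of thickness about $t^{1/2}$ along $\pa\Omega$. A ball touching $\pa\Omega$ from inside typically meets this layer in a region of width about $t^{1/4}$, whose shape depends on the curvatures of $\pa\Omega$. The main theorem of Magnanini and Sakaguchi \cite{MS12} makes this precise.

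\begin{theorem}\label{main}
Let $u$ be a solution of \eqref{ibvp} or of \eqref{cauchy}. Suppose that an open ball $B=B_R(x_0)\subset\Omega$ satisfies $\overline B\cap\pa\Omega=\{y_0\}$, and that $\Omega$ is of class $C^2$ near $y_0$. Let $\kappa_1,\dots,\kappa_{N-1}\le 1/R$ be the principal curvatures of $\pa\Omega$ at $y_0$, taken with respect to the inward normal. Then
\begin{equation}\label{formula}
\lim_{t\to0^+}t^{-\frac{N+1}4}\int_Bu(x,t)\,dx
=c(\phi,N)\prod_{j=1}^{N-1}\Big(\frac1R-\kappa_j\Big)^{-\frac12},
\end{equation}
where the right-hand side means $+\infty$ if some $\kappa_j$ equals $1/R$. The constant $c(\phi,N)>0$ depends only on $\phi$, on $N$, and on which of the two problems is considered.
\end{theorem}

\begin{remark}
This statement is \cite[Theorem 1.1]{MS12} together with the extension in \cite[Remark 1.2]{MS12}: no regularity of $\pa\Omega$ is required away from $y_0$. The constant is given in \eqref{constant} below and has the same expression as in \cite{MS12}.
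\end{remark}

Formula \eqref{formula} was first obtained in \cite{MS07}, for the heat equation and for degenerate diffusion, when $\pa\Omega$ is bounded. The proof in \cite{MS12} for the class \eqref{phi} traps $u$ between barriers built from perturbed similarity solutions, with one construction for each problem. To order $u$ and the barriers inside $\Omega$, it matches the nonlinear Varadhan formula of \cite{MS10} with the sharp tail asymptotics of Atkinson and Peletier \cite{AP}. It also needs a comparison principle on general domains, a reduction to bounded boundaries, and a lemma from \cite{MS07} on the area of parallel surfaces.

Barriers likewise underlie the later versions of \eqref{formula} for fast diffusion \cite{Sa14} and for the game-theoretic $p$-Laplacian \cite{BM}; see \cite{BMM} for the heat equation with non-constant boundary values. The recent work closest to ours is by Sakaguchi \cite{Sa26}. For the Cauchy problem, he shows that near $\pa\Omega$ the solution differs from the one-dimensional similarity profile by $O(\sqrt t)$ pointwise. His argument uses barriers and Aronson's Gaussian bounds, and assumes that $\phi\in C^3$ with $\phi''$ and $\phi'''$ small.

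Since \eqref{formula} concerns an integral, it is enough to approximate $u$ in $L^1$, and then the approximation does not have to be a sub- or supersolution. We write $\Omega$ near $y_0$ as $\{x_N>g(x')\}$, take the unperturbed similarity profile $f$, and prove that, when all $\kappa_j<1/R$,
\begin{equation}\label{intro-error}
\int_B\Big|u(x,t)-f\Big(\frac{x_N-g(x')}{\sqrt t}\Big)\Big|\,dx=O\big(t^{\frac{N+3}4}\big).
\end{equation}
A change of variables then gives \eqref{formula}. To obtain \eqref{intro-error} at a time $T$, we use the $L^1$ contraction argument with the weight
\[
\exp\frac{R^2-|x-x_0|^2}{2R\sqrt T}.
\]
This weight is at least $1$ on $B$, while on $\pa\Omega$ it decays like a Gaussian of width $T^{1/4}$ around $y_0$. Hence it confines the error to the region that matters.

The tools themselves are classical. Local $L^1$ estimates based on Kato's inequality \cite{Ka} are standard for nonlinear diffusion; see \cite{HP,EJ}. An exponential weight is combined with Gronwall's lemma in the proof of the comparison principle in \cite[Appendix]{MS12}, and the use of such weights to obtain off-diagonal decay is familiar from the linear theory \cite{Da}. Our contribution is to adapt the weight to the touching ball, so that a single estimate yields \eqref{formula}. The shrinking of the ball when some $\kappa_j=1/R$ is taken from \cite{MS12}, where it is credited to H.~Ishii.

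Section \ref{sec2} contains the weighted estimate and Section \ref{sec3} the proof of Theorem \ref{main}. The profile $f$ is constructed in the Appendix. Beyond elementary analysis, the only result used without proof is Schauder's fixed point theorem.

\section{A weighted $L^1$ estimate on balls}\label{sec2}

We write $s^+=\max\{s,0\}$ and $Pw=\pa_tw-\Delta\phi(w)$. With a ball $B=B_R(x_0)$ we associate the function
\[
q(x)=\frac{R^2-|x-x_0|^2}{2R},\qquad\text{so that }B=\{q>0\}.
\]
The letter $C$ denotes positive constants that may change from line to line. They never depend on $x$, on the time variables, or on the approximation parameters.

\begin{lemma}\label{weighted}
Let $u$ be a solution of \eqref{ibvp} or \eqref{cauchy}, let $B\subset D$, and let $G\subset\R^N$ be a bounded open set containing $\overline B$. Let $\sigma\in\{-1,1\}$, and let $w\in C^{2,1}(\R^N\times(0,\infty))$ be a bounded function such that
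\begin{align}
&\sigma(u-w)\le0\ \text{ on }(G\cap\pa D)\times(0,\infty),\label{hyp1}\\
&[\sigma(u-w)]^+(\cdot,t)\to0\ \text{ in }L^1(G\cap D)\text{ as }t\to0^+.\label{hyp2}
\end{align}
Then there are $C,\gamma>0$ such that, for every $T\in(0,1]$,
\begin{equation}\label{key}
\int_B[\sigma(u-w)]^+(x,T)\,dx\le
C\int_0^T\!\!\int_G|Pw|\,e^{q/\sqrt T}\,dx\,dt+Ce^{-\gamma/\sqrt T}.
\end{equation}
\end{lemma}

\begin{proof}
(a) {\bf The weight.} Fix $\eta\in C_0^\infty(G)$ with $0\le\eta\le1$ and $\eta=1$ near $\overline B$, and put $\psi=\eta\,e^{q/\sqrt T}$. Then $\psi\ge1$ on $B$, and
\[
\Delta\psi=\Big(\frac{|\nabla q|^2}T-\frac N{R\sqrt T}\Big)\psi
+\Big(\frac{2\nabla\eta\cdot\nabla q}{\sqrt T}+\Delta\eta\Big)e^{q/\sqrt T}.
\]
On the support of $\nabla\eta$ we have $q\le-\gamma$ for some $\gamma>0$. Therefore
\begin{equation}\label{lap}
\Delta\psi\le\frac CT\big(\psi+e^{-\gamma/\sqrt T}\chi_G\big).
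\end{equation}

(b) {\bf Kato's inequality.} For $\ve>0$ set
\[
w_\ve=w+\sigma\ve,\qquad v=\sigma(u-w_\ve),\qquad z=\sigma\big(\phi(u)-\phi(w_\ve)\big).
\]
The functions $v$ and $z$ have the same sign, $z^+\le\delta_2v^+$, and $\pa_tv=\Delta z-\sigma Pw_\ve$ in $D\times(0,\infty)$. Take a convex $j\in C^2(\R)$ with $j=0$ on $(-\infty,0]$ and $j'=1$ on $[1,\infty)$, and let $j_n(r)=j(nr)/n$. Since $j_n''\ge0$ and $0\le j_n'\le1$,
\begin{equation}\label{kato}
j_n'(z)\,\pa_tv\le\Delta\big(j_n(z)\big)+|Pw_\ve|.
\end{equation}

Let $0<\tau<s\le T$. By \eqref{hyp1}, $v\le-\ve$ on $(G\cap\pa D)\times(0,\infty)$. Since $v$ is continuous up to $\pa D$, the set
\[
S=\{(x,t)\in(\supp\eta\cap\overline D)\times[\tau,s]:\ v(x,t)\ge0\}
\]
is a compact subset of $D\times[\tau,s]$. Thus we may multiply \eqref{kato} by $\psi$, integrate over $D\times[\tau,s]$, and move the Laplacian onto $\psi$ without boundary terms. As $n\to\infty$, we have $j_n(z)\to z^+$ and $j_n'(z)\,\pa_tv\to\chi_{\{v>0\}}\pa_tv=\pa_t(v^+)$ almost everywhere, and the convergence is bounded on $S$. We obtain
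\begin{equation}\label{integrated}
\int_Dv^+(x,s)\,\psi\,dx-\int_Dv^+(x,\tau)\,\psi\,dx
\le\int_\tau^s\!\!\int_D\big(z^+\Delta\psi+|Pw_\ve|\,\psi\big)\,dx\,dt.
\end{equation}

(c) {\bf Conclusion.} Put $m(t)=\int_D[\sigma(u-w)]^+(x,t)\,\psi\,dx$, a bounded function of $t$. Because $z^+\le\delta_2[\sigma(u-w)]^+\le C$, inequality \eqref{lap} gives
\[
\int_Dz^+\Delta\psi\,dx\le\frac CT\big(m(t)+e^{-\gamma/\sqrt T}\big).
\]
Insert this into \eqref{integrated} and let $\ve\to0$. Since $\phi\in C^2$,
\[
Pw_\ve=\pa_tw-\phi'(w_\ve)\Delta w-\phi''(w_\ve)|\nabla w|^2\longrightarrow Pw
\quad\text{uniformly on }\overline G\times[\tau,s].
\]
Next let $\tau\to0$; by \eqref{hyp2}, $m(\tau)\to0$. The result is
\[
m(s)\le\frac CT\int_0^sm(t)\,dt+A\quad(0<s\le T),\qquad
A=\int_0^T\!\!\int_G|Pw|\,e^{q/\sqrt T}dx\,dt+Ce^{-\gamma/\sqrt T}.
\]
Gronwall's lemma yields $m(T)\le e^CA$. This implies \eqref{key}, as $\psi\ge1$ on $B$.
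\end{proof}

\section{The boundary layer and the curvature formula}\label{sec3}

In this section we prove Theorem \ref{main}. We first approximate $u$ by a similarity profile and then integrate that profile over $B$. The two problems differ only in the normalization of the profile: set $\ell=0$ for \eqref{ibvp} and $\ell=-\infty$ for \eqref{cauchy}.

\begin{lemma}\label{profile}
There is a bounded positive function $f\in C^2(\R)$ such that, with $V=\phi(f)$,
\begin{gather}
V''+\tfrac12\xi f'=0\ \text{ on }\R,\qquad f(\ell)=1,\qquad f(+\infty)=0,\label{ode}\\
|V'(\xi)|+|V''(\xi)|\le Ce^{-2|\xi|}\ \text{ for }\xi\in\R,\qquad
f(\xi)\le Ce^{-\xi}\ \text{ for }\xi\ge0.\label{decay}
\end{gather}
\end{lemma}

The proof is in the Appendix. We fix such an $f$, depending only on $\phi$ and $\ell$, and define
\begin{equation}\label{constant}
c(\phi,N)=2^{\frac{N-1}2}\omega_{N-1}\int_0^\infty f(\xi)\,\xi^{\frac{N-1}2}\,d\xi\in(0,\infty),
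\end{equation}
where $\omega_{N-1}$ is the measure of the unit ball of $\R^{N-1}$.

Let $u$ and $B$ be as in Theorem \ref{main}. Choose orthonormal coordinates $x=(x',x_N)$ in which $y_0=0$, $x_0=Re_N$, and the first $N-1$ axes are principal directions. Then $q(x)=x_N-|x|^2/(2R)$, and near the origin $\Omega=\{x_N>g(x')\}$, where $g$ is of class $C^2$ and
\begin{equation}\label{taylor}
g(x')=\frac12\sum_{j=1}^{N-1}\kappa_jx_j^2+o(|x'|^2)\quad\text{as }x'\to0.
\end{equation}

\emph{Until the end of Lemma \ref{integral}, we assume that $\kappa_j<1/R$ for every $j$.} Pick $a\in(0,\frac1{2R})$ with $\frac{\kappa_j}2<\frac1{2R}-a$ for every $j$. Then $g(x')\le(\frac1{2R}-a)|x'|^2$ near $0$. Multiply $g$ by a cut-off function with values in $[0,1]$, with small support, and equal to $1$ near $0$. We may thus assume that $g\in C_0^2(\R^{N-1})$ and that the last inequality holds everywhere. In particular, $|\nabla g|\le C|x'|$ and $|\Delta g|\le C$. Moreover, the function $h(x)=x_N-g(x')$ satisfies
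\begin{equation}\label{gap}
h(x)\ge q(x)+a|x|^2\quad\text{for all }x\in\R^N.
\end{equation}
The open sets $\Omega$ and $\{h>0\}$ agree near the origin, and both contain $\overline B\setminus\{0\}$. Hence there is a bounded open set $G\supset\overline B$ with
\begin{equation}\label{G}
G\cap\Omega=G\cap\{h>0\},\qquad\text{and so}\qquad G\cap\pa\Omega=G\cap\{h=0\}.
\end{equation}
Our approximation of $u$ is
\[
w(x,t)=f\big(h(x)/\sqrt t\,\big),\qquad(x,t)\in\R^N\times(0,\infty).
\]

\begin{lemma}\label{error}
For every $T\in(0,1]$,
\[
\int_B|u(x,T)-w(x,T)|\,dx\le C\,T^{\frac{N+3}4}.
\]
\end{lemma}

\begin{proof}
For problem \eqref{ibvp}, it follows from \eqref{G} and \eqref{ode} that $w=f(0)=1=u$ on $G\cap\pa D$; for problem \eqref{cauchy}, $\pa D$ is empty. In both cases $w(\cdot,t)$ converges boundedly, almost everywhere in $G\cap D$, to the initial value of $u$ as $t\to0^+$. So Lemma \ref{weighted} applies with $\sigma=1$ and with $\sigma=-1$. It remains to bound the double integral in \eqref{key}.

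Evaluate $V'$ and $V''$ at $h/\sqrt t$. By \eqref{ode}, $\pa_tw=t^{-1}V''$, while
\[
\Delta\phi(w)=t^{-1}\big(1+|\nabla g|^2\big)V''-t^{-\frac12}(\Delta g)\,V'.
\]
The leading terms cancel, and \eqref{decay} gives
\[
|Pw|\le C\Big(\frac{|x'|^2}t+\frac1{\sqrt t}\Big)e^{-2|h|/\sqrt t}.
\]
On the other hand, by \eqref{gap},
\[
e^{q/\sqrt T}\le e^{|h|/\sqrt t}\,e^{-a|x'|^2/\sqrt T}\quad\text{for }0<t\le T.
\]
Multiply the last two inequalities. Since $\int_\R e^{-|h|/\sqrt t}\,dx_N=2\sqrt t$, integration in $x_N$, $t$ and $x'$, in this order, yields
\begin{align*}
\int_0^T\!\!\int_G|Pw|\,e^{q/\sqrt T}dx\,dt
&\le C\int_{\R^{N-1}}\int_0^T\Big(\frac{|x'|^2}{\sqrt t}+1\Big)e^{-a|x'|^2/\sqrt T}\,dt\,dx'\\
&=C\int_{\R^{N-1}}\big(2\sqrt T\,|x'|^2+T\big)e^{-a|x'|^2/\sqrt T}\,dx'
=C\,T^{1+\frac{N-1}4}.
\end{align*}
The remaining term $e^{-\gamma/\sqrt T}$ in \eqref{key} is also at most $C\,T^{\frac{N+3}4}$.
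\end{proof}

\begin{lemma}\label{integral}
Formula \eqref{formula} holds with $w$ in place of $u$ and with the constant \eqref{constant}.
\end{lemma}

\begin{proof}
The substitution $x'=t^{1/4}\zeta$, $x_N=g(x')+t^{1/2}\xi$ has Jacobian $t^{\frac{N+1}4}$, so that
\[
t^{-\frac{N+1}4}\int_Bw(x,t)\,dx=\int_{\R^{N-1}\times\R}f(\xi)\,\chi_{\{q(x)>0\}}\,d\zeta\,d\xi.
\]
For fixed $(\zeta,\xi)$, by \eqref{taylor} we have $x_N=O(t^{1/2})$ and, as $t\to0^+$,
\[
t^{-\frac12}q(x)\to\xi-Q(\zeta),\qquad\text{where }\
Q(\zeta)=\frac12\sum_{j=1}^{N-1}\Big(\frac1R-\kappa_j\Big)\zeta_j^2.
\]
By \eqref{gap}, $q(x)>0$ implies $\xi>a|\zeta|^2$, and $f(\xi)$ is integrable over that region by \eqref{decay}. By dominated convergence, the integral tends to
\[
\int_{\{Q(\zeta)<\xi\}}f(\xi)\,d\zeta\,d\xi
=\int_0^\infty f(\xi)\,\omega_{N-1}\prod_{j=1}^{N-1}\Big(\frac{2\xi}{1/R-\kappa_j}\Big)^{\frac12}d\xi,
\]
where we used the volume of the ellipsoid $\{\zeta:Q(\zeta)<\xi\}$. This is the right-hand side of \eqref{formula}.
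\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If every $\kappa_j$ is less than $1/R$, then \eqref{formula} follows from Lemmas \ref{error} and \ref{integral}.

Suppose that some $\kappa_j$ equals $1/R$. The boundary and initial values of $u$ are nonnegative, so Lemma \ref{weighted} applies with $w=0$, $\sigma=-1$ and any bounded open $G\supset\overline B$. It shows that
\[
\int_B(-u)^+(x,t)\,dx\le Ce^{-\gamma/\sqrt t}\quad\text{for }0<t\le1.
\]
For $0<r<R$, the ball $B_r(re_N)$ lies in $B$, its closure meets $\pa\Omega$ only at the origin, and all the $\kappa_i$ are less than $1/r$. The case already proved therefore gives
\[
\liminf_{t\to0^+}t^{-\frac{N+1}4}\int_Bu\,dx
\ge\lim_{t\to0^+}t^{-\frac{N+1}4}\int_{B_r(re_N)}u\,dx
=c(\phi,N)\prod_{i=1}^{N-1}\Big(\frac1r-\kappa_i\Big)^{-\frac12}.
\]
The last expression tends to $+\infty$ as $r\to R^-$.
\end{proof}

\section*{Appendix}

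The existence of the similarity profile is known: see \cite{AP} for the half-line and \cite[Appendix]{MS12} for the whole line. To keep the paper self-contained, we construct it for both values of $\ell$ at once. We use the classical reduction of \eqref{ode} to an integral equation; see \cite[Chapter 7]{Cr} and, for a fixed point argument in a special case, \cite{CST}. Schauder's theorem is needed in the following form \cite[Corollary 11.2]{GT}: \emph{a continuous map of a Banach space into itself with relatively compact range has a fixed point.}

\begin{proof}[Proof of Lemma \ref{profile}]
By \eqref{phi}, $\phi$ is a $C^2$ diffeomorphism of $\R$ and $\phi(1)>0$. For $k$ in the space $C_b(\R)$ of bounded continuous functions, define
\[
E_k(\xi)=\exp\Big(-\int_0^\xi\frac{s\,ds}{2\phi'(k(s))}\Big),\qquad
(\mathcal Fk)(\xi)=\phi^{-1}\bigg(\phi(1)\,\frac{\int_\xi^\infty E_k(s)\,ds}{\int_\ell^\infty E_k(s)\,ds}\bigg).
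\]
For every $\xi\in\R$ we have $e^{-\xi^2/(4\delta_1)}\le E_k(\xi)\le e^{-\xi^2/(4\delta_2)}$. Consequently
\begin{equation}\label{Fk}
(\mathcal Fk)(\ell)=1,\qquad(\mathcal Fk)(+\infty)=0,\qquad
0<-(\mathcal Fk)'(\xi)\le Ce^{-\xi^2/(4\delta_2)},\tag{A.1}
\end{equation}
with $C$ independent of $k$. The functions $\mathcal Fk$ are thus uniformly bounded and equicontinuous, and they approach their limits at $\pm\infty$ uniformly in $k$. By the Arzel\`a--Ascoli theorem, the range of $\mathcal F$ is relatively compact in $C_b(\R)$. If $k_n\to k$ uniformly, then $E_{k_n}\to E_k$ in $L^1(\R)$ by dominated convergence, and so $\mathcal Fk_n\to\mathcal Fk$ uniformly. Hence $\mathcal F$ has a fixed point $f$.

By \eqref{Fk}, $f$ is bounded and positive and has the required values at $\ell$ and $+\infty$. For $V=\phi(f)$, the derivative $V'$ is a constant multiple of $E_f$. Therefore $V$ and $f$ are of class $C^2$, and
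\[
V''=-\frac{\xi}{2\phi'(f)}\,V'=-\frac12\xi f'.
\]
This is \eqref{ode}. Finally, \eqref{decay} follows from this identity, $V'=\phi'(f)f'$, and the Gaussian bound on $f'$ in \eqref{Fk}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} F.~V. Atkinson and L.~A. Peletier, Similarity solutions of the nonlinear diffusion equation, \emph{Arch. Rational Mech. Anal.} 54 (1974), 373--392.

\bibitem{BM} D. Berti and R. Magnanini, Short time behaviour for game-theoretic $p$-caloric functions, arXiv:1709.10005.

\bibitem{BMM} D. Berti, R. Magnanini and M. Marini, Short-time behavior and invariant surfaces for caloric functions with non-constant boundary values, arXiv:2607.18784.

\bibitem{CST} A.~N. Ceretani, N.~N. Salva and D.~A. Tarzia, Existence and uniqueness of the modified error function, \emph{Appl. Math. Lett.} 70 (2017), 14--17.

\bibitem{Cr} J. Crank, \emph{The Mathematics of Diffusion}, 2nd ed., Clarendon Press, Oxford, 1975.

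\bibitem{Da} E.~B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, \emph{Amer. J. Math.} 109 (1987), 319--333.

\bibitem{EJ} J. Endal and E.~R. Jakobsen, $L^1$ contraction for bounded (non-integrable) solutions of degenerate parabolic equations, arXiv:1404.6418.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HP} M.~A. Herrero and M. Pierre, The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$, \emph{Trans. Amer. Math. Soc.} 291 (1985), 145--158.

\bibitem{Ka} T. Kato, Schr\"odinger operators with singular potentials, \emph{Israel J. Math.} 13 (1972), 135--148.

\bibitem{LSU} O.~A. Lady\v zenskaja, V.~A. Solonnikov and N.~N. Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem{MS07} R. Magnanini and S. Sakaguchi, Interaction between degenerate diffusion and shape of domain, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 137 (2007), 373--388.

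\bibitem{MS10} R. Magnanini and S. Sakaguchi, Nonlinear diffusion with a bounded stationary level surface, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 937--952.

\bibitem{MS12} R. Magnanini and S. Sakaguchi, Interaction between nonlinear diffusion and geometry of domain, \emph{J. Differential Equations} 252 (2012), 236--257; arXiv:1009.6131.

\bibitem{Sa14} S. Sakaguchi, Interaction between fast diffusion and geometry of domain, arXiv:1404.4915.

\bibitem{Sa26} S. Sakaguchi, Interaction between nonlinear diffusion and mean curvature of a surface with initial discontinuities, arXiv:2609.14358.

\end{thebibliography}

\end{document}
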